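# Certifying macroscopic quantum coherence in a nonlinear cavity optomechanical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optomechanical coherence is usually computed from linearized equations, with a Gaussian measure that only bounds the relative entropy of coherence from above. We derive a closed-form lower bound on the Fock-basis coherence of an arbitrary multimode state from its first and second moments. At large amplitude the bound is optimal, including its additive constant, while the Gaussian measure is too large by a factor of two. We then prove that the steady state of the nonlinear optomechanical master equation attains the bound in the strong-driving limit, whenever the classical fixed point is linearly stable and globally attracting. The total coherence exceeds the sum of the local coherences by the mutual information minus an explicit amplitude-correlation term. Macroscopic coherence can thus be certified by homodyne detection without assuming a Gaussian state.

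## I. INTRODUCTION

The relative entropy of coherence $C$ measures superposition in a fixed basis [1]. For bosonic modes the natural choice is the Fock basis, in which $C$ is finite at finite energy [2]. Its evaluation requires the entropy of the joint counting statistics, which has no known closed form even for general Gaussian states. A common substitute is Xu's measure $C_{\rm G}$, the relative entropy to the nearest product of thermal states [3].

Zheng, Xu, Yao, and Li [4] applied $C_{\rm G}$ to a linearized optomechanical cavity. They found that it grows with the drive, and that its total value exceeds the sum of its local values by exactly the mutual information. They also proposed inferring it from quadrature moments. Later optomechanical studies keep the Gaussian framework [5]. However, Albarelli, Genoni, and Paris [6] stressed that $C_{\rm G}$ is only an upper bound on $C$, and that for $C$ the mutual information must be reduced by that of the counting statistics. They evaluated $C$ by truncating the Fock space, which is impractical at macroscopic amplitudes.

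Less is known about $C$ itself. Asymptotic formulas exist for many copies of a pure state [7] and for single-mode coherent and squeezed states [8]. The entropic number-phase uncertainty relation gives a general lower bound [9], but misses the constant term even for a coherent state. Experimental certificates address superpositions of a few Fock levels [10]. The standard rigorous justifications of linearized fluctuations hold over finite times [11] and do not identify the steady state. Two questions remain: (1) how much coherence do two moments guarantee, and (2) how much does the nonlinear optomechanical steady state contain?

We obtain the following answers: (1) a closed-form lower bound on $C$ holds for every state, every amplitude, and any number of modes; (2) this bound is asymptotically exact for Gaussian states, which are therefore asymptotically the least coherent states with given moments; (3) under a classical stability condition, the same formula gives the coherence of the nonlinear steady state at strong driving; (4) the mutual-information relation of Ref. [4] acquires an explicit correction. To our knowledge these results are new.

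Section II introduces the model. Section III presents the results and their use in detection, and Sec. IV concludes. Appendix A lists the standard facts we use, and Appendices B–D complete the proofs.

## II. MODEL OF THE NONLINEAR OPTOMECHANICAL SYSTEM

In the frame of the laser, the cavity mode $a$ and the mechanical mode $b$ obey ($\hbar=1$)

$$
\begin{aligned}
H&=\Delta_0a^\dagger a+\omega b^\dagger b-g\,a^\dagger a(b+b^\dagger)+i(Ea^\dagger-E^*a),\\
\dot\rho&=-i[H,\rho]+2\kappa\mathcal D[a]\rho+2\Gamma(n_{\rm th}+1)\mathcal D[b]\rho+2\Gamma n_{\rm th}\mathcal D[b^\dagger]\rho ,
\end{aligned}\tag{1}
$$

where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$ and $\omega,\kappa,\Gamma>0$. The parameters of Ref. [4] are $G_0=\sqrt2g$, $\omega_m=\omega$, and $\gamma_m=2\Gamma$. We use completely positive mechanical damping in place of the Brownian damping used there.

The strong-driving limit is $g\to0$ at fixed $\mathcal E=gE\neq0$, with all other parameters fixed. The scaled classical amplitudes $u=ga$ and $w=gb$ satisfy

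$$
\dot u=-(\kappa+i\Delta_0)u+i(w+w^*)u+\mathcal E,\qquad
\dot w=-(\Gamma+i\omega)w+i|u|^2 .\tag{2}
$$

Let $(u_s,w_s)$ be a fixed point, with the laser phase chosen so that $u_s>0$. Then $w_s=iu_s^2/(\Gamma+i\omega)$. Put $\Delta=\Delta_0-2\,{\rm Re}\,w_s$ and $G=2u_s$.

We use the quadratures $q=b+b^\dagger$, $p=i(b^\dagger-b)$, $X=a+a^\dagger$, and $Y=i(a^\dagger-a)$. In this order, the linearized drift and diffusion matrices are

$$
A=\begin{pmatrix}-\Gamma&\omega&0&0\\-\omega&-\Gamma&G&0\\0&0&-\kappa&\Delta\\G&0&-\Delta&-\kappa\end{pmatrix},\qquad
\tilde D=2\Gamma(2n_{\rm th}+1)\mathbb 1_2\oplus2\kappa\mathbb 1_2 .
$$

If $A$ is stable, meaning that its eigenvalues have negative real parts, the linearized steady state is Gaussian. Its covariance matrix solves

$$
AV+VA^T=-\tilde D .\tag{3}
$$

Stability of $A$ does not exclude other attractors of Eq. (2). For the nonlinear problem we therefore use the following condition.

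**(S)** *The matrix $A$ is stable, and every solution of Eq. (2) converges to $(u_s,w_s)$.*

Let $R=|\mathcal E|/\kappa$ and $\mu=2\kappa+\Gamma$. Appendix D proves that (S) holds whenever

$$
P_1\equiv\kappa\Delta-\frac{\mu R^2}{\omega}>0,\qquad
P_2\equiv\Gamma\omega-\frac{4\mu u_sR}{\omega}>0,\qquad
P_1P_2>(\kappa+\Gamma)^2u_s^2 .\tag{4}
$$

For the values $\Delta_0=\omega$, $\kappa=0.1\,\omega$, $\gamma_m=0.01\,\omega$ of Ref. [4], this covers $G_0|E|\le0.03\,\omega^2$. For $\Delta=\omega\gg\kappa\gg\Gamma$ it requires approximately $u_s^2<\min(\kappa^2/2,\Gamma\omega/8)$, which allows a large cooperativity $u_s^2/\kappa\Gamma$.

## III. QUANTUM COHERENCE BEYOND THE GAUSSIAN APPROXIMATION

Consider a finite-energy state $\rho$ of $m$ modes $a_j$, with $N_j=a_j^\dagger a_j$. Its coherence, in natural logarithms, is

$$
C(\rho)=S(\rho\|\rho_{\rm diag})=S(\rho_{\rm diag})-S(\rho),\tag{5}
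$$

where $\rho_{\rm diag}$ is its diagonal part in the Fock basis. We assume nonzero mean fields. Local phase rotations preserve $C$, so we take $\langle a_j\rangle=\alpha_j>0$.

Let $V$ be the covariance matrix of the amplitude quadratures $X_j=a_j+a_j^\dagger$ and the phase quadratures $Y_j=i(a_j^\dagger-a_j)$. We write $V_{jk}$ for its $2\times2$ blocks and $V_{\rm amp}$ for the $m\times m$ covariance matrix of the $X_j$ alone. The number of fluctuation quanta in mode $j$ is $n_j=({\rm tr}\,V_{jj}-2)/4$. Finally, $s(V)$ is the entropy of a Gaussian state with covariance $V$, given in Eq. (A1). The central quantity of this paper is

$$
\Lambda(\alpha,V)=\frac12\sum_{j=1}^m\ln(2\pi e\,\alpha_j^2)+\frac12\ln\det V_{\rm amp}-s(V).\tag{6}
$$

### A. Lower bound from two moments

**Result 1.** *For every such state and all $t_1,\dots,t_m>0$,*

$$
C(\rho)\ge\Lambda(\alpha,W)-\frac12\sum_j\left[t_j+\ln\left(1+\frac{\pi^2(n_j+1)}{\alpha_j^2t_j}\right)\right],\tag{7}
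$$

*where $W_{jk}=e^{-(t_j+t_k)/2}V_{jk}$ for $j\ne k$, and*

$$
W_{jj}=e^{-2t_j}V_{jj}+(1-e^{-2t_j})(2n_j+1)\mathbb 1_2+4\alpha_j^2e^{-t_j}\,{\rm diag}(\cosh t_j-1,\ \sinh t_j-t_j).\tag{8}
$$

*Proof.* Let $\rho_\theta=e^{i\theta\cdot N}\rho\,e^{-i\theta\cdot N}$. Let $Z_j$ be independent centered normal variables with variances $t_j$, and put $\bar\rho=\mathbb E\rho_Z$. Since $\bar\rho$ and $\rho$ have the same diagonal,

$$
C(\rho)=C(\bar\rho)+[S(\bar\rho)-S(\rho)].\tag{9}
$$

We bound the two terms separately.

For the first term we use a phase measurement, as in the number-phase relation [9]. Heterodyne detection of $\rho$ gives outcomes $z_j$ with $\mathbb E|z_j-\alpha_j|^2=n_j+1$. Every complex $z$ satisfies $|\arg z|\le\pi|z-\alpha_j|/\alpha_j$. Indeed, $|z-\alpha_j|$ is at least $\alpha_j\sin|\arg z|$ in the right half-plane and at least $\alpha_j$ in the left one.

For $\bar\rho$ the measured phases are $\arg z_j+Z_j$, reduced to $(-\pi,\pi]$. Their mean squares are therefore at most $t_j+\epsilon_j$, where $\epsilon_j=\pi^2(n_j+1)/\alpha_j^2$. Their joint entropy is then at most $\frac12\sum_j\ln[2\pi e(t_j+\epsilon_j)]$. For $\rho_{\rm diag}$ the phases are independent and uniform. Monotonicity of the relative entropy gives

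$$
C(\bar\rho)\ge\frac12\sum_j\ln\frac{2\pi}{e(t_j+\epsilon_j)} .\tag{10}
$$

For the second term we adapt the Gaussian extremality argument for conditional entropy [12]. The mean of $(X_j,Y_j)$ in $\rho_\theta$ is $2\alpha_j(\cos\theta_j,\sin\theta_j)$. Approximate it by

$$
\ell_j(\theta)=2\alpha_je^{-t_j/2}(1,\theta_j).
$$

We have $\mathbb Ee^{ikZ_j}=e^{-k^2t_j/2}$ and $\mathbb E[Z_j\sin Z_j]=t_je^{-t_j/2}$. At $\theta=Z$, the error of the approximation therefore has mean zero and is uncorrelated with $Z$. Its covariance is the last term of Eq. (8). The other terms of $W$ form the average of the rotated matrix $V$.

It follows that $W$ is the second-moment matrix of $\rho_Z$ about $\ell(Z)$, averaged over $Z$. Moreover $W+i\Omega>0$, where $\Omega$ is the symplectic form, because the last term of Eq. (8) is strictly positive. The state $\bar\rho$ has mean $\ell(0)$ and covariance $W+K$, with

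$$
K=\bigoplus_j{\rm diag}(0,K_j),\qquad K_j=4\alpha_j^2t_je^{-t_j}.
$$

Let $\sigma_\theta$ be the Gaussian state with mean $\ell(\theta)$ and covariance $W$. Then $\bar\sigma=\mathbb E\sigma_Z$ is Gaussian and has the same first and second moments as $\bar\rho$. The logarithms of these states are quadratic forms about their means, so

$$
\mathbb E\,S(\rho_Z\|\sigma_Z)=s(W)-S(\rho),\qquad S(\bar\rho\|\bar\sigma)=s(W+K)-S(\bar\rho).
$$

By joint convexity the first quantity is at least the second. Hence

$$
S(\bar\rho)-S(\rho)\ge s(W+K)-s(W).\tag{11}
$$

The amplitude block of the positive matrix $W+i\Omega$ is $W_{\rm amp}$. Adding $K$ leaves this block unchanged and adds ${\rm diag}(K_j)$ to its positive Schur complement. Thus $\det(W+K+i\Omega)\ge\det W_{\rm amp}\prod_jK_j$, and Eq. (A2) yields

$$
s(W+K)\ge\frac12\ln\det W_{\rm amp}+\frac12\sum_j\ln\left(e^2\alpha_j^2t_je^{-t_j}\right).\tag{12}
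$$

Inserting Eqs. (10)–(12) into Eq. (9) proves Eq. (7). ∎

Physically, Eq. (9) destroys the coherence in two stages. A small rotation of a bright state acts almost as a displacement, and the entropy it produces is controlled by the covariance matrix. Once the added phase noise dominates the intrinsic noise, a phase measurement captures nearly all of the remaining coherence. Both conditions hold when $\alpha_j^{-2}\ll t_j\ll\alpha_j^{-1}$.

### B. Macroscopic limit

Let $\mathcal N(\rho)=s(V)-S(\rho)$ be the relative entropy of non-Gaussianity [13]. It lies between $0$ and $s(V)$.

**Result 2.** *As $\alpha_{\min}=\min_j\alpha_j\to\infty$, uniformly over $m$-mode states with $\|V\|$ below any fixed constant,*

$$
\Lambda(\alpha,V)-O\!\left(\alpha_{\min}^{-2/3}\ln\alpha_{\min}\right)\le C(\rho)\le\Lambda(\alpha,V)+\mathcal N(\rho)+o(1).\tag{13}
$$

*Proof.* Take $t_j=\alpha_j^{-4/3}$ in Eq. (7), and put $\epsilon=\alpha_{\min}^{-2/3}$. The sum in Eq. (7) and the difference $W-V$ are both $O(\epsilon)$. The uncertainty relation implies $\|V^{-1}\|\le\|V\|$. Replacing $W$ by $V$ therefore changes the log-determinant and the symplectic eigenvalues by $O(\epsilon)$, and changes $s$ by $O(\epsilon\ln\epsilon^{-1})$. This gives the lower bound. The upper bound is proved in Appendix B. ∎

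For a Gaussian state $\mathcal N=0$ and the two bounds meet. Consequently

$$
\inf\{C(\rho):\rho\text{ has moments }\alpha,V\}=\Lambda(\alpha,V)+o(1).\tag{14}
$$

No bound based on the same moments can exceed Eq. (7) by a constant in this limit.

By contrast, Eq. (A3) gives $C_{\rm G}=2\sum_j\ln\alpha_j+O(1)$. Hence $C/C_{\rm G}\to1/2$ for *every* family of states with bounded covariance, Gaussian or not.

As an example, take one mode with $\alpha=10^3$ and $V=\mathbb 1$. Equation (7) with $t=10^{-4}$ gives $C\ge8.25$, and the Poisson entropy gives the true value $C\approx8.33$. The number-phase relation with the full canonical phase distribution gives $8.02$, short by $\ln(e/2)$. The Gaussian measure gives $14.82$.

### C. Steady state of the nonlinear system

For the model of Sec. II, put $\alpha=u_s/g$ and $\beta=|w_s|/g$. The mechanical quadrature along $w_s$ is

$$
x=\frac{\omega q+\Gamma p}{\sqrt{\omega^2+\Gamma^2}} .
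$$

Let $V$ solve Eq. (3), with diagonal blocks $V_{\rm mec}$ and $V_{\rm opt}$. The correlation coefficient of the two amplitude quadratures is

$$
r=\frac{V_{xX}}{\sqrt{V_{xx}V_{XX}}}.\tag{15}
$$

**Result 3.** *Assume (S), and let $\rho_g$ be any stationary state of Eq. (1). As $g\to0$, the state $\rho_g$ displaced by $-(u_s,w_s)/g$ converges to the centered Gaussian state with covariance $V$, in trace norm and in its first and second moments. Its coherences are*

$$
\begin{aligned}
C_{\rm opt}&=\tfrac12\ln(2\pi e\,\alpha^2V_{XX})-s(V_{\rm opt})+o(1),\\
C_{\rm mec}&=\tfrac12\ln(2\pi e\,\beta^2V_{xx})-s(V_{\rm mec})+o(1),\\
C_{\rm tot}&=\ln(2\pi e\,\alpha\beta)+\tfrac12\ln\left[V_{XX}V_{xx}(1-r^2)\right]-s(V)+o(1).
\end{aligned}\tag{16}
$$

*Proof.* Appendix C proves the convergence. The displaced states have bounded energy, so their entropies and those of their marginals converge (Appendix A). Thus $\mathcal N\to0$ for the total state and for each mode. The true mean fields differ from $u_s/g$ and $w_s/g$ by $o(1)$. Equation (16) now follows from Eq. (13). ∎

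Here the long-time limit is taken before $g\to0$. We assume neither uniqueness of $\rho_g$ nor smallness of its fluctuations.

### D. Relationship with the mutual information

Define $\Delta C=C_{\rm tot}-C_{\rm opt}-C_{\rm mec}$ and $I=s(V_{\rm opt})+s(V_{\rm mec})-s(V)$. Equation (16) gives

$$
\Delta C=I-\frac12\ln\frac1{1-r^2}+o(1).\tag{17}
$$

This evaluates the counting-statistics term of Ref. [6] in closed form. It holds for the nonlinear steady state under (S). By Result 2 it also holds for the linearized Gaussian state whenever $A$ is stable. The relation $\Delta C=I$ of Ref. [4] thus carries over to the measure $C$ in the macroscopic limit if and only if $r=0$.

The reason is that counting quanta in a bright mode measures its amplitude quadrature. Correlations between amplitudes survive dephasing, so they contribute to $I$ but not to the coherence.

The correction can be arbitrarily large. Take the linearized state with $\Delta>0$ and $\Gamma\to0$ at fixed $n_{\rm th}$, where the two damping models coincide. It is stable when the parameter $\eta=1-G^2\Delta/[\omega(\kappa^2+\Delta^2)]$ of Ref. [14] is positive. Substitution shows that Eq. (3) is solved by

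$$
\begin{gathered}
V_{qq}=\frac{\kappa^2+\Delta^2+\eta\omega^2}{2\Delta\omega\eta},\qquad V_{XX}=\frac{1+\eta}{2\eta},\qquad V_{qX}=\frac{G}{2\omega\eta},\\
V_{pp}=\frac{\kappa^2+\Delta^2+\omega^2}{2\Delta\omega},\qquad V_{pY}=-\frac G{2\Delta},\qquad V_{qp}=V_{pX}=0,\\
V_{qY}=\frac\kappa\Delta V_{qX},\qquad V_{XY}=\frac\kappa\Delta(V_{XX}-1),\qquad V_{YY}=1+\frac\kappa\Delta V_{XY}.
\end{gathered}
$$

Since $x=q$ in this limit,

$$
r^2=\frac{1-\eta}{1+\eta}\,\frac{\kappa^2+\Delta^2}{\kappa^2+\Delta^2+\eta\omega^2}.\tag{18}
$$

For $\Delta=\omega\gg\kappa,G$ we have $r\simeq G/2\omega$, and the correction is small. It is nevertheless nonzero for every $G>0$, and it diverges as $\frac12\ln(1/\eta)$ at the stability threshold.

### E. All-optical certification of the coherence

Equation (7) needs only mean fields and a covariance matrix. The two-cavity homodyne scheme of Refs. [4,15] measures the covariance matrix. The optical mean follows from the output field. The mechanical mean $\langle q\rangle$ follows from the resonance shift of the probe cavity, and $\langle p\rangle=\Gamma\langle q\rangle/\omega$ in the steady state. Minimizing the right-hand side of Eq. (7) over a confidence region for these moments gives a lower confidence bound on $C$. This requires neither a Gaussian state nor condition (S).

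Uncorrected loss or phase-insensitive noise cannot cause an overestimate. Such a channel $\mathcal M$ commutes with local phase rotations, so $\mathcal M(\rho_{\rm diag})=\mathcal M(\rho)_{\rm diag}$. Monotonicity then gives $C(\rho)\ge C(\mathcal M(\rho))$, and Eq. (7) may be applied directly to the moments of $\mathcal M(\rho)$.

## IV. CONCLUSION

We have determined how much Fock-basis coherence two moments guarantee in the macroscopic limit, and given an explicit bound valid at every amplitude. The nonlinear optomechanical steady state attains this limit under condition (S). Its coherence is asymptotically half the Gaussian value, and its correlated part is given by Eq. (17).

We have not treated steady states with several classical attractors, nor given a convergence rate in Eq. (16). As in Ref. [4], the coherence refers to the Fock basis of the undriven modes. Its logarithmic growth comes from the mean field and does not by itself imply nonclassicality in the Glauber–Sudarshan sense.

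## APPENDIX A: GAUSSIAN STATES AND COHERENCE MEASURES

A covariance matrix satisfies $V+i\Omega\ge0$. Its symplectic eigenvalues $\nu_k\ge1$ obey $\det(V+i\Omega)=\prod_k(\nu_k^2-1)$. The largest entropy of a state with covariance $V$ is that of the Gaussian state [16],

$$
s(V)=\sum_kF(\nu_k),\qquad F(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2 .\tag{A1}
$$

If $V+i\Omega>0$, the logarithm of the Gaussian state is a constant plus a quadratic form in the centered quadratures, with coefficients depending only on $V$.

We can write $F(\nu)=\nu\,{\rm artanh}(1/\nu)+\frac12\ln[(\nu^2-1)/4]$. The first term is at least one, so

$$
s(V)\ge m\ln\frac e2+\frac12\ln\det(V+i\Omega).\tag{A2}
$$

The measure of Refs. [3,4] is

$$
C_{\rm G}=\sum_jF(2\alpha_j^2+2n_j+1)-s(V).\tag{A3}
$$

Besides monotonicity and joint convexity of the relative entropy, we use two published facts about finitely many modes:

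1. If the characteristic functions of a sequence of states converge pointwise to that of a state, the sequence converges in trace norm [17].
2. The von Neumann entropy is trace-norm continuous on any set of states with bounded mean excitation number [18].

## APPENDIX B: ENTROPY OF THE COUNTING STATISTICS

The upper bound in Eq. (13) is equivalent to

$$
S(\rho_{\rm diag})\le\sum_j\ln\alpha_j+\tfrac12\ln\det(2\pi eV_{\rm amp})+o(1).\tag{B1}
$$

It suffices to show that every sequence of states with bounded covariance and $\alpha_{\min}\to\infty$ has a subsequence obeying Eq. (B1). We may assume that the covariances converge to $V$. Put $\delta a_j=a_j-\alpha_j$, $\delta X_j=X_j-2\alpha_j$, and

$$
\xi_j=\frac{N_j-\alpha_j^2}{\alpha_j}=\delta X_j+\frac{\delta a_j^\dagger\delta a_j}{\alpha_j}.
$$

*Tails.* If $p_l$ is the number distribution of mode $j$, positivity of the state gives

$$
\alpha_j\le\sum_l\sqrt{(l+1)p_lp_{l+1}}\le\tfrac12\sum_l\sqrt{l+1}\,(p_l+p_{l+1})\le\langle\sqrt{N_j+1}\rangle .
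$$

Hence $T_j=\sqrt{N_j+1}-\alpha_j$ satisfies $\langle T_j^2\rangle\le n_j+1$. Since $\xi_j=2T_j+(T_j^2-1)/\alpha_j$, the means $\langle|\xi_j|\rangle$ are bounded.

*Limit law.* For $k\in\mathbb R^m$, Duhamel's formula reads

$$
\langle e^{ik\cdot\xi}\rangle-\langle e^{ik\cdot\delta X}\rangle=i\sum_j\frac{k_j}{\alpha_j}\int_0^1\langle e^{i\tau k\cdot\xi}\,\delta a_j^\dagger\delta a_j\,e^{i(1-\tau)k\cdot\delta X}\rangle\,d\tau .
$$

One unitary rotates $a_j$ by an angle of at most $|k_j|/\alpha_j$, and the other shifts it by at most $|k_j|$. By the Cauchy–Schwarz inequality the integrand has modulus at most $(\sqrt{n_j}+|k_j|)^2$. The difference therefore tends to zero.

The laws of $\delta X$ have bounded second moments. Along a subsequence they converge weakly to a law $\lambda$, and by Lévy's theorem so do the laws of $\xi$. Fatou's lemma gives $\int y^TV_{\rm amp}^{-1}y\,d\lambda(y)\le m$.

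*Entropy.* For $M>0$ let $\phi(y)=\min\{\frac12y^TV_{\rm amp}^{-1}y,\ M+|y|^{1/2}\}$. The Gibbs inequality gives

$$
S(\rho_{\rm diag})\le\langle\phi(\xi)\rangle+\ln\sum_ye^{-\phi(y)},
$$

where $y$ runs over the joint spectrum of $\xi$. The tail bound makes $\phi(\xi)$ uniformly integrable, so the first term tends to $\int\phi\,d\lambda\le m/2$.

The spectrum lies in a lattice with spacings $1/\alpha_j$. The sum divided by $\prod_j\alpha_j$ is thus bounded by a Riemann sum converging to

$$
\int e^{-\phi}dy\le\sqrt{\det(2\pi V_{\rm amp})}+e^{-M}\int e^{-|y|^{1/2}}dy .
$$

Letting $M\to\infty$ proves Eq. (B1).

## APPENDIX C: CONVERGENCE OF THE NONLINEAR STEADY STATE

We follow the Lyapunov-function method for stationary diffusion approximations of classical Markov processes [19]. It applies here because the Husimi function is a probability density obeying an exact second-order equation. Positivity of the diffusion matrix is not needed. Below, $c,c'>0$ denote constants independent of $g$ that may change from line to line.

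*Stationarity identity.* On the Husimi function $Q(z_a,z_b)$, the operations $a^\dagger\rho$ and $a\rho$ act as $z_a^*$ and $z_a+\partial_{z_a^*}$, and likewise for $b$. The interaction in Eq. (1) therefore contributes

$$
ig\,z_a^*(z_a+\partial_{z_a^*})(z_b+z_b^*+\partial_{z_b^*})Q+{\rm c.c.}
$$

to $\dot Q$. Put $z=(u,w)=g(z_a,z_b)$ and $z_s=(u_s,w_s)$, and let $v(z)$ be the vector field of Eq. (2). Including the standard linear terms and integrating by parts, we find that the Husimi distribution of $\rho_g$ satisfies

$$
\mathbb E[v\cdot\nabla f]+g^2\,\mathbb E[Bf]=0\tag{C1}
$$

for every smooth $f$ that is constant outside a compact set. Here

$$
B=2\kappa\,\partial_u\partial_{u^*}+2\Gamma(n_{\rm th}+1)\,\partial_w\partial_{w^*}-(i\partial_w+iu\,\partial_u\partial_w+{\rm c.c.}).
$$

*All moments are finite.* Equation (2) implies

$$
v\cdot\nabla|u|^2\le-\kappa|u|^2+\frac{|\mathcal E|^2}\kappa,\qquad v\cdot\nabla|w|^2\le-\Gamma|w|^2+\frac{|u|^4}\Gamma .
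$$

Hence $J=1+|w|^2+|u|^4/(\kappa\Gamma)$ satisfies $v\cdot\nabla J\le-cJ$ for $J\ge J_0$, with a suitable $J_0$. For any smooth function $f(J)$, direct differentiation gives

$$
|Bf(J)|\le c'\left(|f'|J^{1/2}+|f''|J^{3/2}\right).\tag{C2}
$$

Take $f=J_1^k\,\varphi(J/J_1)$ with $J_1>J_0$. Here $\varphi(y)$ is smooth and nondecreasing for $y>0$, equals $y^k$ for $y\le1$, and is constant for $y\ge2$. Equations (C1) and (C2) give

$$
\mathbb E[J^k;\,J\le J_1]\le c'\left(1+g^2\,\mathbb EJ^{k-1/2}\right)
$$

uniformly in $J_1$. Induction over $k=\frac12,1,\frac32,\dots$ shows that all moments are finite. Equation (C1) then extends to smooth functions that grow polynomially together with their first two derivatives.

*A global Lyapunov function.* Let $\Phi_t$ be the flow of Eq. (2), and let $\mathcal K=\{J\le J_0+2\}$. By (S) and compactness, all of $\mathcal K$ enters a forward-invariant neighborhood of exponential attraction within a common time. Hence there is a $T$ with $|\Phi_Tz-z_s|^2\le\frac12|z-z_s|^2$ on $\mathcal K$. The standard converse Lyapunov function [20]

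$$
L_0(z)=\int_0^T|\Phi_tz-z_s|^2dt
$$

is smooth and comparable to $|z-z_s|^2$ on $\mathcal K$. On this set it satisfies

$$
v\cdot\nabla L_0=|\Phi_Tz-z_s|^2-|z-z_s|^2\le-\tfrac12|z-z_s|^2 .
$$

Choose a smooth compactly supported $\chi\ge0$ with $\chi=1$ on $\mathcal K$. Choose a smooth nondecreasing $\psi$ that vanishes below $J_0$ and has slope one above $J_0+1$. Set

$$
L=\chi L_0+M\psi(J).
$$

The second term never increases along the flow, and it vanishes near $z_s$ because $J(z_s)<J_0$. Outside $\mathcal K$ its derivative is at most $-McJ$. For large $M$ this dominates the bounded derivative of $\chi L_0$. Together with Eq. (C2), these properties give the global bounds

$$
L\ge c|z-z_s|^2,\qquad v\cdot\nabla L\le-cL,\qquad |BL^k|\le c'(L^{k-1}+L^k)\quad(k=1,2).
$$

The last bound uses $|\nabla L|^2\le c'L$ on compact sets.

Inserting $f=L^k$ into Eq. (C1) yields

$$
c\,\mathbb EL^k\le c'g^2\left(\mathbb EL^{k-1}+\mathbb EL^k\right).
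$$

For small $g$ we obtain $\mathbb EL=O(g^2)$, and then $\mathbb EL^2=O(g^4)$. The heterodyne outcome of the displaced state, $\zeta=(z-z_s)/g$, therefore satisfies

$$
\mathbb E|\zeta|^4=O(1).\tag{C3}
$$

*Identification of the limit.* By Eq. (C3) the laws of $\zeta$ are tight. Write $\zeta$ in real coordinates ordered as in Sec. II. Insert a fixed test function $f(\zeta)$ into Eq. (C1) and let $g\to0$. Every weak limit then satisfies

$$
\mathbb E[A\zeta\cdot\nabla f+B_0f]=0,
$$

where $B_0$ is the second-order part of $B$ at $u=u_s$. This is the stationary Husimi equation of the linearized model.

By Eq. (C3) we may take $f=e^{ik\cdot\zeta}$. The characteristic function $\hat Q$ of the limit obeys $(A^Tk)\cdot\nabla\hat Q=b_0(k)\hat Q$, where the quadratic form $b_0$ is defined by $B_0e^{ik\cdot\zeta}=-b_0(k)e^{ik\cdot\zeta}$. Integrating along $e^{A^Tt}k\to0$ and using $\hat Q(0)=1$, we obtain

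$$
\hat Q(k)=\exp\left[-\int_0^\infty b_0(e^{A^Tt}k)\,dt\right].
$$

The limit is thus unique, and it is the Husimi law of the linearized steady state. Equation (C3) also gives convergence of the first and second moments. The Husimi and Weyl characteristic functions differ by a fixed Gaussian factor, so fact 1 of Appendix A gives convergence in trace norm.

## APPENDIX D: A CRITERION FOR GLOBAL STABILITY

Assume Eq. (4), which forces $\Delta>0$. In this appendix all variables are classical:

$$
\delta u=u-u_s,\quad \delta w=w-w_s,\quad X=2\,{\rm Re}\,\delta u,\quad q=2\,{\rm Re}\,\delta w,\quad y_1=|\delta u|^2,\quad y_2=|\delta w|^2 .
$$

Note that $|Xq|\le4\sqrt{y_1y_2}$.

*Linear stability.* Equation (4) implies $(\kappa+\Gamma)^2u_s^2<\kappa\Delta\Gamma\omega$, and hence $4u_s^2<\Delta\omega$. The form $\Delta y_1+\omega y_2-u_sXq$ is therefore positive definite. Its derivative under the linearized flow is $-2\kappa\Delta y_1-2\Gamma\omega y_2+(\kappa+\Gamma)u_sXq$, which is negative definite. Thus $A$ is stable.

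*Global attraction.* With $f=|u|^2-u_s^2=u_sX+y_1$, Eq. (2) becomes

$$
\delta\dot u=-(\kappa+i\Delta)\delta u+iqu,\qquad\delta\dot w=-(\Gamma+i\omega)\delta w+if .
$$

Every trajectory is bounded, and $d|u|/dt\le-\kappa|u|+|\mathcal E|$ gives $\limsup|u|\le R$. Let a bar denote a long-time average, taken along a sequence of times for which the averages below converge. The derivatives of the bounded quantities $\Delta y_1+\omega y_2-fq$ and $y_1\delta w$ average to zero. This gives

$$
\begin{aligned}
2\kappa\Delta\,\bar y_1+2\Gamma\omega\,\bar y_2&=(\kappa+\Gamma)u_s\overline{Xq}+\mu\,\overline{y_1q},\\
(\mu+i\omega)\,\overline{y_1\delta w}&=2u_s\,\overline{q\,\delta w\,{\rm Im}\,u}+i\,\overline{y_1f}.
\end{aligned}
$$

Asymptotically $|{\rm Im}\,u|\le R$ and $f\le R^2$. The second identity therefore implies

$$
\overline{y_1q}\le\frac{8u_sR}\omega\,\bar y_2+\frac{2R^2}\omega\,\bar y_1 .
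$$

Substituting this into the first identity gives

$$
P_1\bar y_1+P_2\bar y_2\le2(\kappa+\Gamma)u_s\sqrt{\bar y_1\bar y_2}.
$$

By Eq. (4) this forces $\bar y_1=\bar y_2=0$. The trajectory thus comes arbitrarily close to the fixed point, and linear stability makes it converge there. This proves (S).
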